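\documentclass[preprint,eqsecnum,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{Comment on the rotating solutions of bumblebee gravity: the frozen vector field must be a gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Kerr-like metric of Ding et al.\ is known to violate the Einstein-bumblebee equations when the vector field is radial, and the exact rotating solutions proposed in its place assume a vanishing field strength. We prove that this assumption is forced. Outside an explicit exceptional set of parameters, every stationary solution at the minimum of the potential that has the usual conical asymptotics has zero field strength. No further symmetry and no horizon condition is needed. Hence no field in this class can support the Kerr-like metric. We also obtain a uniqueness theorem: a black hole with an asymptotically radial, spacelike vacuum value is determined by its mass and spin, and exists precisely when $|a|/M<\chi_*$, where $0.94<\chi_*<0.95$.
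\end{abstract}

\maketitle

\section{Comment}

The Comment by Maluf and Muniz \cite{MM} examines the Kerr-like metric of Ding et al.\ \cite{Ding}, on which Ref.~\cite{Kanzi} and many other studies of Lorentz violation rely. In agreement with \cite{DingChen}, it shows that this metric, together with one particular radial bumblebee field, solves the field equations only to first order in the spin. It leaves open whether another vector field could support the metric, and what the true rotating black holes are.

Later progress concerns gradient fields. Poulis and Soares \cite{PS} showed that such solutions are disformal transforms of vacuum metrics, and Ovcharenko \cite{Ov} developed this into a general construction. Guo and Fan \cite{GF} proved that the resulting separable Kerr family is singular on the axis. They also proved that an invariant field of nonzero constant norm cannot be smooth at the poles of a bifurcation surface, even when the metric is, and they noted that nonclosed fields might give further solutions. To our knowledge, such fields have been classified only in spherical symmetry \cite{ZL,Liu}. Here we remove the gradient assumption without imposing any spatial symmetry, and then classify the rotating black holes.

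The metric in question is
\begin{equation}
ds^2=ds^2_{\rm K}+\ell_0\frac{\Sigma}{\Delta}dr^2,\qquad \Sigma=r^2+a^2\cos^2\theta,\quad \Delta=r^2-2Mr+a^2,
\label{ding}
\end{equation}
where $ds_{\rm K}^2$ is the Kerr metric in Boyer-Lindquist coordinates. We have absorbed a factor $\sqrt{1+\ell_0}$ into the spin parameter of \cite{Ding}.

Let $\xi$ be the nonminimal coupling (called $\varrho$ in \cite{MM}), $\kappa=8\pi G_N$, $\eta=\xi/\kappa$ and $F_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu$. We call the field \emph{frozen} if $X=B^\mu B_\mu$ is constant and $V=V'=0$. The constant $X$ may have either sign or vanish. The vacuum equations are then \cite{Kos,Casana}
\begin{align}
j_\nu&\equiv\nabla^\mu F_{\mu\nu}=-\eta B^\mu R_{\mu\nu},\label{vec}\\
R_{\mu\nu}&=\kappa\Big(F_{\mu\alpha}F_\nu{}^\alpha-\tfrac14 g_{\mu\nu}F^2\Big)
+\xi\Big(\tfrac12 g_{\mu\nu}B^\alpha B^\beta R_{\alpha\beta}-2B_{(\mu}R_{\nu)\alpha}B^\alpha+\nabla_\alpha C^\alpha{}_{\mu\nu}\Big),\label{ein}
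\end{align}
with $F^2=F_{\mu\nu}F^{\mu\nu}$ and $2C^\alpha{}_{\mu\nu}=\nabla_\mu(B^\alpha B_\nu)+\nabla_\nu(B^\alpha B_\mu)-\nabla^\alpha(B_\mu B_\nu)$. We shall use the constants
\begin{gather}
\ell=\xi X,\qquad q=1+\ell,\qquad p=q-\tfrac12\eta\ell,\qquad D=q+(\tfrac12-\eta)\ell,\nonumber\\
s=\xi(\tfrac12-\eta),\qquad \gamma=\xi(1-\tfrac12\eta),\qquad c=\frac{\xi^2}{2\kappa p},\qquad k=\frac{sq}{pD}.
\end{gather}
Throughout we assume $p>0$, $q>0$ and $D\neq0$, which holds for small $\ell$ at fixed $\eta$. When $F=0$, it is proved in \cite{PS} that Eqs.~(\ref{vec}) and (\ref{ein}) are equivalent to the Ricci flatness of
\begin{equation}
\hat g_{\mu\nu}=g_{\mu\nu}-\frac{\xi}{q}B_\mu B_\nu,
\label{hat}
\end{equation}
and that in this case
\begin{equation}
R_{\mu\nu}=\xi\nabla_\alpha(B^\alpha\nabla_\mu B_\nu),\qquad B^\mu R_{\mu\nu}=0.
\label{closed}
\end{equation}

A \emph{stationary conical end} is a region $\mathbb R\times\{r>r_0\}\times S^2$ in which $g$ and $B$ are independent of $t$ and approach
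\begin{equation}
g_0=-dt^2+\sigma_0dr^2+r^2d\Omega^2,\qquad B_0=\beta\,dt+\sigma_0u\,dr,
\label{end}
\end{equation}
with constants $\sigma_0>0$, $\beta$ and $u\ne0$. More precisely, the Cartesian components of $g-g_0$ and $B-B_0$ are $O(r^{-\delta})$ for some $\delta>0$, and each derivative gains a factor $1/r$. This covers the Schwarzschild-like solution of \cite{Casana} and the generic spherical family of \cite{ZL}, whenever its radial component $u$ is nonzero. Define
\begin{equation}
\frac1\sigma=\frac1{\sigma_0}+cu^2,\qquad \nu_n=\frac12+\sqrt{\frac14+\sigma n(n+1)}.
\end{equation}
We call the parameters \emph{nonresonant} if
\begin{equation}
\xi\notin\{0,\kappa/2,2\kappa\}\qquad\mbox{and}\qquad 2k\sigma u^2\nu_n\neq1\quad\mbox{for }n=1,2,\dots
\label{nonres}
\end{equation}
The second condition is automatic if $k<0$. Otherwise it removes countably many hypersurfaces from the parameter space.

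\begin{theorem}\label{T1}
Let $(g,B)$ be a smooth frozen solution on a connected spacetime that contains a stationary conical end with nonresonant parameters. Suppose that at each point some Killing field preserving $B$ is timelike. Then $F_{\mu\nu}=0$ everywhere, and so $\hat g$ is Ricci flat.
\end{theorem}

The proof has three steps. The field equations imply Maxwell equations whose source is quadratic in $F$. A nonzero $F$ must then have a leading multipole at infinity. Finally, no multipole is compatible with conservation of the source.

Firstly, put $E_\nu=B^\mu F_{\mu\nu}$, contract (\ref{ein}) with $B^\nu$, and eliminate $B^\mu R_{\mu\nu}$ by means of (\ref{vec}). The result, derived in part~1 of the Appendix, is
\begin{gather}
p\,j_\mu+\tfrac12\eta\xi\,\nabla^\alpha(B_\alpha E_\mu-E_\alpha B_\mu)=\mathcal J_\mu,\label{max}\\
\mathcal J_\mu=-\gamma F_{\mu\alpha}E^\alpha+B_\mu(\lambda_1F^2+\lambda_2E^2),\label{J}
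\end{gather}
where $4\lambda_1=\xi(1+\eta)-s\ell/D$ and $\lambda_2=\xi s(1-\eta)/D$. As with the metric redefinitions of Einstein-aether theory \cite{Foster}, it is useful to introduce
\begin{equation}
\bar g^{\mu\nu}=g^{\mu\nu}+cB^\mu B^\nu,\qquad \bar g_{\mu\nu}=g_{\mu\nu}-\frac{\xi^2}{2\kappa q}B_\mu B_\nu .
\end{equation}
Since $1+cX=q/p>0$, this metric is Lorentzian and its volume element is a constant multiple of that of $g$. Every $g$-timelike vector is $\bar g$-timelike. The vectors $B^\mu$, $E^\mu$ and $\mathcal J^\mu$ will always have their index raised with $g$. Raising both indices of $F$ with $\bar g$ gives $\bar F^{\mu\nu}=F^{\mu\nu}+c(B^\mu E^\nu-E^\mu B^\nu)$, so (\ref{max}) reads
\begin{equation}
p\,\bar\nabla_\mu\bar F^{\mu\nu}=\mathcal J^\nu,\qquad\mbox{and hence}\qquad \bar\nabla_\mu\mathcal J^\mu=0.
\label{cons}
\end{equation}
The second equation is an additional quadratic condition on the Maxwell field $F$.

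Let $T^\mu{}_\nu=\bar F^{\mu\alpha}F_{\nu\alpha}-\frac14\delta^\mu_\nu\bar F^2$ be the Maxwell stress tensor of $\bar g$, where $\bar F^2=\bar F^{\mu\nu}F_{\mu\nu}$, and let $T_{BB}=\bar g_{\mu\alpha}T^\alpha{}_\nu B^\mu B^\nu$. For $\gamma\ne0$, Eq.~(\ref{J}) becomes
\begin{equation}
\mathcal J^\mu=-\gamma\big[T^\mu{}_\nu B^\nu-B^\mu(kT_{BB}+k'\bar F^2)\big],
\label{JT}
\end{equation}
with a constant $k'$ whose value will not matter. If $F$ is a multiple of the area form of a non-null two-plane containing $B$, Eq.~(\ref{J}) reduces to
\begin{equation}
\mathcal J^\mu=-\frac{sq}{2D}F^2B^\mu .
\label{plane}
\end{equation}
Both forms are checked in the Appendix.

Secondly, let $K$ be a timelike Killing field preserving $B$. Let $h$ be the Riemannian metric induced by $\bar g$ on its orbit space, and put $N^2=-\bar g(K,K)$. The electric and magnetic one-forms $\mathcal E=i_KF$ and $\mathcal H=i_K\bar{*}F$ determine $F$. They obey $d\mathcal E=0$ and $d\mathcal H=-i_Kd\bar{*}F$. Moreover,
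\[
N^{-1}{\rm div}_h(N\mathcal E)=\bar F^{\mu\nu}\bar\nabla_\nu K_\mu+K_\mu\bar\nabla_\nu\bar F^{\mu\nu},
\]
where $K_\mu=\bar g_{\mu\nu}K^\nu$, and the same holds for $\mathcal H$ with $\bar *F$ in place of $F$. By (\ref{cons}), the pair $Z=(\mathcal E,\mathcal H)$ therefore satisfies a system
\begin{equation}
dZ=\mathsf a\cdot Z,\qquad {\rm div}_hZ=\mathsf a'\cdot Z,
\label{sys}
\end{equation}
whose coefficients are smooth and locally of size $O(|\bar\nabla K|+|F|)$. It follows that $|\Delta_hZ|\le C(|Z|+|\nabla Z|)$ locally. By Aronszajn's theorem \cite{Aron}, a solution of this inequality on a connected manifold vanishes identically if it vanishes on an open set. Thus it suffices to prove that $F=0$ for large $r$.

In the end, a linear change $t\to{\rm const}\cdot t+{\rm const}\cdot r$ and the definition $\bar r=\sqrt\sigma\,r$ bring the limiting fields to the form
\begin{equation}
\bar g_0=-dt^2+d\bar r^2+r^2d\Omega^2,\qquad B_0^\mu\partial_\mu=w\,\partial_t+v\,\partial_{\bar r},\qquad v=\sqrt\sigma\,u\neq0,
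\end{equation}
with $w$ constant. Take $K=\partial_t$. Since $B_0$ is closed and $K$ is parallel for $\bar g_0$, the quantities $Z$, $\mathsf a$ and $\mathsf a'$ are all $O(r^{-1-\delta})$. The following statement is proved in part~2 of the Appendix.

\begin{lemma}
Either $Z=0$ for all large $r$, or there is a sequence of dilations $r\to L_ir$, with $L_i\to\infty$, along which constant multiples of $Z$ converge in $L^2_{\rm loc}$ to
\begin{equation}
\mathcal E=d(\bar r^{-\nu}Y_e),\qquad \mathcal H=d(\bar r^{-\nu}Y_m),\qquad \nu=\nu_n.
\label{multi}
\end{equation}
Here $Y_e$ and $Y_m$ are real spherical harmonics of the same degree $n\geq0$, not both zero.
\end{lemma}

Thirdly, suppose that the second alternative holds. The current $\mathcal J$ is a homogeneous quadratic form in $F$, with coefficients algebraic in $g$ and $B$. These coefficients converge locally uniformly under the dilations. Hence the rescaled currents converge in $L^1_{\rm loc}$, and the current built from $g_0$, $B_0$ and the field (\ref{multi}) is conserved. We show that this is impossible.

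Let $n=0$. Since $F=dB$, the flux of $F$ through every sphere is zero. The same holds in the limit, so $Y_m=0$. The field is then a Coulomb field in the $(t,r)$ plane, and (\ref{plane}) applies. It gives $r^2\mathcal J^r\propto sq\,u\,r^{-2}$ with a nonzero coefficient, which contradicts conservation.

Let $n\ge1$. The field (\ref{multi}) solves the source-free Maxwell equations of $\bar g_0$, so $T$ is conserved. Denoting radial and tangential parts by $\parallel$ and $\perp$, we have
\[
\bar\nabla_\mu(T^\mu{}_\nu B_0^\nu)=\tfrac12T^{\mu\nu}\mathcal L_{B_0}\bar g_{0\,\mu\nu}=\frac v{\bar r}\big(\mathcal E_\parallel^2+\mathcal H_\parallel^2\big).
\]
Any scalar $Q$ that scales as $\bar r^{-2\nu-2}$ satisfies $\bar\nabla_\mu(QB_0^\mu)=-2\nu vQ/\bar r$. Since $\gamma v\neq0$, conservation of (\ref{JT}) becomes
\begin{equation}
\mathcal E_\parallel^2+\mathcal H_\parallel^2+2\nu\,(kT_{BB}+k'\bar F^2)=0,
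\label{point}
\end{equation}
where $\bar F^2=2(\mathcal H^2-\mathcal E^2)$ and
\[
T_{BB}=\tfrac12(w^2-v^2)(\mathcal E_\parallel^2+\mathcal H_\parallel^2)+\tfrac12(w^2+v^2)(\mathcal E_\perp^2+\mathcal H_\perp^2)\pm2vw\,(\mathcal E\times\mathcal H)_\parallel .
\]
The last term, whose sign depends on the orientation, is odd under the antipodal map of the sphere. All other terms are even. At $\bar r=1$ we have $\mathcal E_\parallel=-\nu Y_e$ and $\mathcal E_\perp=\sqrt\sigma\,\nabla Y_e$, with the gradient taken on the unit sphere, and likewise for $\mathcal H$. The even part of (\ref{point}), divided by $\nu$, is therefore
\begin{equation}
A_-Y_e^2+C_-|\nabla Y_e|^2+A_+Y_m^2+C_+|\nabla Y_m|^2=0,
\label{sphere}
\end{equation}
where
\[
A_\pm=\nu+\nu^2\big[k(w^2-v^2)\pm4k'\big],\qquad C_\pm=\sigma\big[k(w^2+v^2)\pm4k'\big].
\]
By (\ref{nonres}),
\begin{equation}
A_+-\frac{\nu^2}\sigma C_+=A_--\frac{\nu^2}\sigma C_-=\nu\,(1-2kv^2\nu)\neq0 .
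\label{key}
\end{equation}

Suppose that $Y_e=xY$ and $Y_m=yY$ for a single harmonic $Y\neq0$. Evaluating (\ref{sphere}) at a maximum of $Y^2$ gives $x^2A_-+y^2A_+=0$. As $Y$ is not constant, it follows that $x^2C_-+y^2C_+=0$ as well. These two relations contradict (\ref{key}).

Suppose instead that $Y_e$ and $Y_m$ are linearly independent. They are the restrictions of harmonic homogeneous polynomials $P_e$ and $P_m$ on $\mathbb R^3$. Use the identity $|\nabla Y|^2=\frac12\Delta_{S^2}Y^2+n(n+1)Y^2$ and project (\ref{sphere}) on the harmonics of degree $2n$. This shows that
\[
(A_--n^2C_-)P_e^2+(A_+-n^2C_+)P_m^2
\]
is divisible by $|\mathbf x|^2$. Over $\mathbb C$, this expression is a product of two linear combinations of $P_e$ and $P_m$. The polynomial $|\mathbf x|^2$ is irreducible and divides no nonzero harmonic polynomial, so one of the factors vanishes. Independence then forces $A_\pm=n^2C_\pm$. Subtracting these two equations gives $k'(\nu^2-\sigma n^2)=0$. Because $\nu^2>\sigma n(n+1)$, we get $k'=0$, so that $A_+=A_-=A$ and $C_+=C_-=C$. Integrating (\ref{sphere}) over the sphere now gives $A+n(n+1)C=0$. Together with $A=n^2C$, this yields $A=C=0$, again contradicting (\ref{key}). Theorem~\ref{T1} is proved.

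Some exceptions in the theorem are necessary. At $\xi=0$ the equations are those of Einstein-Maxwell theory. At $\xi=\kappa/2$ there are spherical solutions with a Coulomb field \cite{ZL,Liu}, and this is exactly the value at which (\ref{plane}) vanishes. For $u=0$, there are static solutions with $F\ne0$ at $X=-2/\kappa$ \cite{ZL}.

The first consequence extends the result of \cite{MM} from one vector field to all those considered here.

\begin{corollary}
If $a\ell_0\neq0$, no frozen field $B$ makes the far region of the metric (\ref{ding}) a solution with a nonresonant stationary conical end.
\end{corollary}

Indeed, Theorem~\ref{T1} gives $F=0$, and hence $B^\mu R_{\mu r}=0$ by (\ref{closed}). For this metric, $R_{tr}=R_{\varphi r}=0$ by the $t$-$\varphi$ reflection symmetry. According to the Appendix of \cite{MM}, $R_{\theta r}=0$ and $R_{rr}=\ell_0a^2(1+3\cos2\theta)/2r^4+O(r^{-5})$. Thus $B^r$ vanishes on the axis at large $r$, whereas $B^r\to u\neq0$.

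We now turn to black holes, in the setting of \cite{MM,Casana}. There $X=b^2>0$ and the field is asymptotically radial:
\begin{equation}
g_0=-dt^2+q\,dr^2+r^2d\Omega^2,\qquad B_0=b\sqrt q\,dr .
\label{radial}
\end{equation}
In this case $\sigma=p$, and the second condition in (\ref{nonres}) is $(1-2\eta)\ell\,\nu_n\ne D$. By a \emph{black hole} we mean a frozen solution with the following properties.
\begin{enumerate}
\item[(i)] The exterior is $\mathbb R\times(\mathbb R^3\setminus\mbox{closed ball})$. On it, including the axis, $g$ and $B$ are smooth and invariant under $\partial_t$ and the rotation $\partial_\varphi$. Off the axis, $\partial_\varphi$ is spacelike and the orbits of the two symmetries are timelike surfaces. On the axis, $\partial_t$ is timelike.
\item[(ii)] The exterior has a stationary conical end with limit (\ref{radial}).
\item[(iii)] The exterior is bounded by a connected bifurcate Killing horizon of $\partial_t+\Omega_H\partial_\varphi$, with bifurcation sphere $S$, and $g$ extends smoothly across this horizon.
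\end{enumerate}
We do not assume that the metric is circular, or that any component of $B$ vanishes. We impose nothing on $B$ at the horizon, where by \cite{GF} it cannot be smooth on all of $S$, even for the solution of \cite{Casana}. Let $\chi_*$ be the unique root in $(0,1)$ of $\mathcal I(\chi)=\pi/2$, where
\begin{equation}
\mathcal I(\chi)=\frac\chi2\int_0^1\frac{dy}{\sqrt{(1-y)(1-\chi^2y^2)}} .
\label{Ichi}
\end{equation}

\begin{theorem}\label{T2}
For nonresonant couplings, every black hole is isometric to
\begin{equation}
ds^2=ds_{\rm K}^2+\ell\,d\rho_{\rm K}^2,\qquad B=b\sqrt{1+\ell}\;d\rho_{\rm K},
\label{sol}
\end{equation}
where $\rho_{\rm K}$ is the proper length along the geodesics that leave the bifurcation sphere of Kerr orthogonally. The parameters satisfy $|a|/M<\chi_*$, and each such pair $(M,a)$ occurs. The bound does not depend on the couplings, and $0.94<\chi_*<0.95$.
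\end{theorem}

To prove this, note that (i) and (ii) allow us to apply Theorem~\ref{T1}. Thus $F=0$, and since the exterior is simply connected, $B=b\,d\rho$ with $|d\rho|=1$. For a Killing field $K$ preserving $B$ we have $d(B\cdot K)=-i_KF=0$. Hence $B\cdot\partial_t=0$ by (ii), and $B\cdot\partial_\varphi=0$ because $\partial_\varphi$ vanishes on the axis. So $\rho$ is invariant under both symmetries. The metric $\hat g=g-(\ell/q)d\rho^2$ is Ricci flat, and it is asymptotically flat by (\ref{radial}). It is circular by Papapetrou's theorem \cite{Pap}, and therefore $g$ is circular too.

Let $x$ be the length along the geodesics normal to $S$, and let $y^A$ be corotating angles that are constant along them. Gauss's lemma and invariance under the horizon boost give, near $S$,
\begin{equation}
g=dx^2-\kappa_H^2x^2(1+x^2\alpha)\,dt^2+2x^2\alpha_A\,dt\,dy^A+\omega_{AB}\,dy^Ady^B ,
\label{fermi}
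\end{equation}
where $\kappa_H$ is the surface gravity and $\alpha,\alpha_A,\omega_{AB}$ are smooth functions of $(x^2,y^A)$. Conversely, any metric of this form extends through a bifurcate horizon in the coordinates $xe^{\pm\kappa_Ht}$. In part~3 of the Appendix we show that boundedness of the curvature forces $\rho=x$, up to a constant. It follows that $\hat g$ also has the form (\ref{fermi}), with $x/\sqrt q$ and $\sqrt q\,\kappa_H$ in place of $x$ and $\kappa_H$.

By the Carter-Robinson theorem \cite{Carter,Rob,CC}, an asymptotically flat vacuum metric with the properties (i) and (iii) is a Kerr exterior with $|a|<M$. Hence $\hat g$ is Kerr and $\rho=\sqrt q\,\rho_{\rm K}$, which is (\ref{sol}). Part~4 of the Appendix shows that $\rho_{\rm K}$ is smooth with the required falloff exactly when $\mathcal I(|a|/M)<\pi/2$. In that case (\ref{sol}) solves the field equations by (\ref{hat}), and it satisfies (iii) by the same rescaling of (\ref{fermi}). This proves Theorem~\ref{T2}.

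Explicitly, in the northern hemisphere,
\begin{equation}
d\rho_{\rm K}=\sqrt{\frac{r^2+a^2\cos^2\theta_0}{\Delta}}\,dr-|a|\sqrt{\cos^2\theta-\cos^2\theta_0}\;d\theta ,
\label{drho}
\end{equation}
where $\theta_0(r,\theta)$ is the angle at which the geodesic through $(r,\theta)$ leaves the horizon. The use of a position-dependent separation constant goes back to the light cones of Pretorius and Israel \cite{PI}. In the notation of \cite{GF}, this constant is $-a^2\cos^2\theta_0$. It lies outside the nonnegative range for which the axis is shown there to be singular. Since $\theta_0=\theta+O(a^2)$, Eq.~(\ref{sol}) agrees with (\ref{ding}) to first order in $a$, as expected from \cite{MM,DingChen}.

The resonance conditions can be dropped for fields with $B\cdot\partial_t=B\cdot\partial_\varphi=0$, a class that includes the ansatz tested in \cite{MM}. For these, $F$ is a function $\Phi$ times the area form of the planes orthogonal to the orbits, and $B_\alpha E_\mu-E_\alpha B_\mu=XF_{\alpha\mu}$. Equations (\ref{max}) and (\ref{plane}) then give $\nabla_\mu F^{\mu\nu}=-(s/D)\Phi^2B^\nu$. Put $W^2=g_{t\varphi}^2-g_{tt}g_{\varphi\varphi}$. The components of this equation along the orbit space imply
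\begin{equation}
|d(W\Phi)|=|sb\,\Phi/D|\;|W\Phi| .
\end{equation}
Since $\Phi$ is locally bounded and $W=0$ on the axis, Gronwall's inequality gives $\Phi=0$. In this class, Theorem~\ref{T2} therefore holds for every $\xi\neq0$ under our standing assumptions on $p$, $q$ and $D$.

In conclusion, for nonresonant parameters the disformal construction of \cite{PS} produces all stationary frozen solutions with a conical end. The metric (\ref{ding}) cannot be repaired within this class by changing the vector field. Studies such as \cite{Kanzi} that go beyond first order in the spin should use (\ref{sol}), and only for $|a|<\chi_*M$. We have not settled the general case at $\xi=2\kappa$ or at the resonances in (\ref{nonres}). Ends with $u=0$ and fields away from the minimum of the potential are also outside our results, and Theorem~\ref{T2} does not cover degenerate horizons.

\appendix*
\section{Some Derivations}

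In this appendix we give the calculations and estimates used above.

\subsection{The current}

Let $S_{\mu\nu}=\nabla_{(\mu}B_{\nu)}$. Since $X$ is constant, we have $E_\nu=B^\mu\nabla_\mu B_\nu=2S_{\nu\mu}B^\mu$, $B\cdot E=0$ and $\nabla\cdot E=-\frac12F^2-B\cdot j$. From $C^\alpha{}_{\mu\nu}=B^\alpha S_{\mu\nu}+\frac12(B_\nu F_\mu{}^\alpha+B_\mu F_\nu{}^\alpha)$ we obtain
\[
C^\alpha{}_{\mu\nu}B^\nu=\tfrac12\big(B^\alpha E_\mu+E^\alpha B_\mu+XF_\mu{}^\alpha\big),\qquad
C^\alpha{}_{\mu\nu}\nabla_\alpha B^\nu=S_{\mu\nu}E^\nu-\tfrac14B_\mu F^2 .
\]
With $\Pi_\mu=\nabla^\alpha(B_\alpha E_\mu-E_\alpha B_\mu)$, these give
\begin{equation}
B^\nu\nabla_\alpha C^\alpha{}_{\mu\nu}=\tfrac12\Pi_\mu-\tfrac12Xj_\mu-\tfrac12F_{\mu\alpha}E^\alpha-B_\mu\big(\tfrac14F^2+B\cdot j\big).
\end{equation}
Multiplying (\ref{ein}) by $-\eta B^\nu$ and using (\ref{vec}), we find
\begin{equation}
p\,j_\mu+\tfrac12\eta\xi\,\Pi_\mu=-\gamma F_{\mu\alpha}E^\alpha+B_\mu\big[\tfrac14\xi(1+\eta)F^2-s\,B\cdot j\big].
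\label{pre}
\end{equation}
Now $B\cdot\Pi=-E^2+X(\frac12F^2+B\cdot j)$, so a second contraction with $B^\mu$ yields
\[
D\,B\cdot j=\tfrac14\ell F^2-\xi(1-\eta)E^2 .
\]
Substituting this into (\ref{pre}) proves (\ref{max}) and (\ref{J}).

To obtain (\ref{JT}), use
\[
\bar F^2=F^2+2cE^2,\quad T^\mu{}_\nu B^\nu=F^{\mu\alpha}E_\alpha+\big(cE^2-\tfrac14\bar F^2\big)B^\mu,\quad T_{BB}=E^2-\frac{pX}{4q}\bar F^2 .
\]
The coefficient of $T_{BB}B^\mu$ in $\mathcal J^\mu+\gamma T^\mu{}_\nu B^\nu$ is then
\[
\gamma c-2c\lambda_1+\lambda_2=\frac{\xi s}{D}\Big[\frac{\eta(2D+\ell)}{4p}+1-\eta\Big]=\frac{\xi s}{D}\,\frac{2p-\eta}{2p}=\gamma k ,
\]
because $2D+\ell=4p-2$ and $2p-\eta=(2-\eta)q$.

In the situation of (\ref{plane}), $F_{\mu\alpha}E^\alpha=\frac12F^2B_\mu$ and $E^2=\frac12XF^2$. The formula follows from $-\frac12\gamma+\lambda_1+\frac12X\lambda_2=-\frac12s(1-sX/D)=-sq/2D$.

\subsection{Proof of the Lemma}

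We use the logarithmic convexity method of Agmon and Nirenberg \cite{AN}. Put $\mu=\sigma^{-1/2}$, $\tau=\mu^{-1}\ln r$ and $\epsilon=r^{-\delta}=e^{-\mu\delta\tau}$. Then $r^{-2}h=d\tau^2+d\Omega^2+O(\epsilon)$, together with all derivatives. Along the gradient lines of $\tau$ the angles drift at a rate $O(\epsilon)$, so they converge. We use their limits as new angular coordinates. This preserves the falloff conditions and gives
\[
r^{-2}h=\mathcal N^2d\tau^2+\omega_\tau,\qquad \mathcal N=1+O(\epsilon),\qquad \omega_\tau=d\Omega^2+O(\epsilon).
\]
Write $Z=z\,\mathcal Nd\tau+\zeta$, with $\zeta$ tangent to the spheres, and set $U=(z,\zeta)$. The index labeling $\mathcal E$ and $\mathcal H$ is suppressed and is summed in all products. We have $|U|=r|Z|_h=O(\epsilon)$, and (\ref{sys}) becomes
\begin{equation}
\partial_\tau U=-\mathsf AU+O(\epsilon|U|),\qquad {\rm curl}\,\zeta=O(\epsilon|U|),
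\label{evol}
\end{equation}
where $\mathsf AU=\big(\mu z+{\rm div}(\mathcal N\zeta),\,-\mathcal Ndz\big)$. The operators here act on $(S^2,\omega_\tau)$, and $\mathsf A$ is symmetric for the corresponding $L^2$ product. The div-curl estimate on the sphere and the second equation in (\ref{evol}) give
\begin{equation}
\|U\|_{H^1}\le C\big(\|\mathsf AU\|+\|U\|\big).
\label{ell}
\end{equation}

Let $H=\|U\|^2$. Wherever $H>0$, define
\[
\Lambda=\frac{\langle\mathsf AU,U\rangle}{H},\qquad \Theta=\frac{\|(\mathsf A-\Lambda)U\|}{\|U\|},
\]
so that $\|\mathsf AU\|^2=(\Lambda^2+\Theta^2)H$. Differentiate $H$ and $\langle\mathsf AU,U\rangle=\int(\mu z^2-2\mathcal N\zeta\cdot dz)$ with respect to $\tau$. Equations (\ref{evol}) and (\ref{ell}) give
\[
(\ln H)'=-2\Lambda+O(\epsilon),\qquad \langle\mathsf AU,U\rangle'=-2\|\mathsf AU\|^2+O\big(\epsilon\|U\|(\|\mathsf AU\|+\|U\|)\big).
\]
Consequently,
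\begin{equation}
\Lambda'=-2\Theta^2+O\big(\epsilon(1+|\Lambda|+\Theta)\big)\le-\Theta^2+C\epsilon\,(1+|\Lambda|).
\label{freq}
\end{equation}
In particular, ${\rm sgn}(\Lambda)\ln(1+|\Lambda|)+C\int_\tau^\infty\epsilon$ is nonincreasing.

Suppose that $H(\tau_0)>0$ for some large $\tau_0$. Then $\Lambda$ is bounded above for as long as $H>0$, so $(\ln H)'$ is bounded below and $H$ never reaches zero. By the monotonicity just noted, $\Lambda$ has a limit $\Lambda_\infty\in[-\infty,\infty)$. Since $H$ decays exponentially, $\Lambda_\infty>0$. Integrating (\ref{freq}) then gives $\int^\infty\Theta^2d\tau<\infty$.

Set $U_i(\tau)=U(\tau+i)/\sqrt{H(i)}$. Then $\|U_i(\tau)\|^2\to e^{-2\Lambda_\infty\tau}$ locally uniformly. By (\ref{evol}), (\ref{ell}) and the integrability of $\Theta^2$, the sequence is bounded in $H^1$ on compact subsets of $\mathbb R\times S^2$. A subsequence therefore converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Its limit is nonzero and satisfies
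\[
-\partial_\tau U_\infty=\mathsf A_\infty U_\infty=\Lambda_\infty U_\infty,
\]
where $\mathsf A_\infty$ is the operator for the round sphere with $\mathcal N=1$. Thus $U_\infty=e^{-\Lambda_\infty\tau}(z,\zeta)$, with
\[
\zeta=-dz/\Lambda_\infty,\qquad -\Delta_{S^2}z=\Lambda_\infty(\Lambda_\infty-\mu)z .
\]
Hence both components of $z$ are spherical harmonics of one degree $n$. The number $\nu=\Lambda_\infty/\mu>0$ obeys $\nu(\nu-1)=\sigma n(n+1)$, so $\nu=\nu_n$. The limiting one-form is $-d(e^{-\Lambda_\infty\tau}z)/\Lambda_\infty$, which has the form (\ref{multi}).

\subsection{The field at the horizon}

Since $g$ is circular, the meridional surfaces orthogonal to the orbits are totally geodesic. Consider such a surface, continued across the axis. By (\ref{fermi}), its metric extends smoothly to the boundary $x=0$, and this boundary is a geodesic. The integral curves of $\nabla\rho$ are geodesics of the surface, and the two halves of the axis are among them.

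Follow one of these curves backward. It stays in a bounded region, because $\nabla\rho$ points outward at infinity. On that region $\rho$ is bounded, because $|d\rho|=1$. The curve therefore reaches the boundary after a finite length. It does so transversally, since distinct geodesics cannot be tangent. Let $\vartheta$ be its angle with the normal there.

Take a curve off the axis, and let a prime denote the derivative with respect to the length $l$ measured from the boundary. Let $e$ be its unit normal in the surface, and let $fe$, with $f>0$, be the Jacobi field joining it to the neighboring integral curves. Then $e^\mu e^\nu\nabla_\mu\nabla_\nu\rho=f'/f$ and $\nabla^2\rho=(Wf)'/Wf$, so (\ref{closed}) gives
\begin{equation}
R_{\mu\nu}e^\mu e^\nu=\ell\,\frac{(Wf')'}{Wf}.
\end{equation}
The left side is bounded as $l\to0$, by (iii) and (\ref{fermi}). The functions $f$ and $f'$ are bounded, because $f$ solves the Jacobi equation of a smooth metric. The function $W$ is comparable to $l$, or to $l^2$ if the curve ends at a pole. Since $\ell\ne0$, we conclude that $f'=W^{-1}\int_0^lO(W)=O(l)$, and so $f'(0)=0$.

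Because the boundary is a geodesic, $f'(0)$ is, up to sign, the rate at which $\vartheta$ changes from one integral curve to the next. Hence $\vartheta$ is constant on each side of the axis. It vanishes on the axis, so by continuity it vanishes for all the curves. By the first variation formula, $\rho$ then has the same value at all their endpoints, and we set this value to zero.

The endpoint depends continuously on the starting point, and both poles occur as endpoints. Thus every boundary point occurs. The integral curves are therefore exactly the geodesics normal to $S$, they have no focal points, and $\rho$ is the length along them.

\subsection{Normal geodesics of Kerr}

The case $a=0$ is immediate, so let $a>0$ and $\chi=a/M$. The meridional metric is $\Sigma(dr^2/\Delta+d\theta^2)$. With $d\rho_{\rm K}=\Sigma\,d\lambda$, the geodesic leaving $r=r_+$ orthogonally at $\theta_0$ satisfies
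\begin{equation}
\Big(\frac{dr}{d\lambda}\Big)^2=\Delta\,(r^2+a^2\cos^2\theta_0),\qquad \frac{d^2\theta}{d\lambda^2}=-a^2\sin\theta\cos\theta,\qquad \frac{d\theta}{d\lambda}\Big|_{\lambda=0}=0.
\label{geo}
\end{equation}
This gives (\ref{drho}). On the axis, the Jacobi field is $f=\sqrt\Sigma\cos a\lambda$. The substitution $y=2Mr/(r^2+a^2)$ shows that
\[
a\lambda(\infty)=a\int_{r_+}^\infty\frac{dr}{\sqrt{\Delta(r^2+a^2)}}=\mathcal I(\chi).
\]
If $\mathcal I>\pi/2$, then $f$ has a zero, which part~3 excludes. If $\mathcal I=\pi/2$, then $\cos a\lambda=O(1/r)$ and $f$ is bounded. This contradicts (ii), which implies $f'/f\sim1/\rho$ and hence $f\to\infty$. So $\mathcal I<\pi/2$ is necessary.

Conversely, let $\mathcal I<\pi/2$. For $0<\theta_0<\pi/2$, put $m=\sin^2\theta_0$ and $\sin\theta=\sqrt m\sin\psi$. The solution of (\ref{geo}) is given by $G(m,\psi)=I(m,r)$, where
\[
G=\int_\psi^{\pi/2}\frac{d\psi'}{\sqrt{1-m\sin^2\psi'}},\qquad I=a\int_{r_+}^r\frac{dr'}{\sqrt{\Delta\,(r'^2+a^2-ma^2)}} .
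\]
For $0\le\psi<\pi/2$ and $r_+<r\le\infty$ we claim that
\begin{equation}
\partial_m\ln I\le\frac1{2(2-m)}\le\partial_m\ln G(m,0)\le\partial_m\ln G(m,\psi).
\label{chain}
\end{equation}
The first inequality follows from $r'\ge r_+>a$. For the second, write
\[
\sqrt{1-m/2}\;G(m,0)=\int_0^{\pi/2}\Big(1+\frac{m}{2-m}\cos2\psi'\Big)^{-1/2}d\psi'.
\]
The right side is an even convex function of $m/(2-m)$, so it is nondecreasing in $m$. For the third, note that $\partial_m\ln G$ is a weighted average over $[\psi,\pi/2]$ of the increasing function $\sin^2\psi'/[2(1-m\sin^2\psi')]$, with a weight that does not depend on $\psi$.

By (\ref{chain}), $I(m,\infty)/G(m,0)\le2\mathcal I/\pi<1$, so $\psi$ stays positive up to and including $r=\infty$. Differentiating $G=I$ at fixed $r$ and using (\ref{chain}) again gives $\partial_m\psi\ge0$. Hence $\partial\theta/\partial\theta_0>0$. At $\theta_0=0$ and $\theta_0=\pi/2$ this derivative equals $\cos a\lambda$ and $\cosh a\lambda$ respectively, and both are positive. By equatorial symmetry, $\theta_0\mapsto\theta$ defines a diffeomorphism of the sphere for each $r\in[r_+,\infty]$.

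Thus $\rho_{\rm K}$ is smooth on the whole exterior, including the axis. Near infinity, $\theta_0$ and $d\theta/d\lambda$ are smooth functions of $(1/r,\theta)$. Equation (\ref{drho}) then gives $d\rho_{\rm K}=dr+O(1/r)$ in Cartesian components, with the decay of derivatives required in (ii).

Finally, $\mathcal I$ increases from $0$ to $\infty$ on $(0,1)$, so $\chi_*$ is well defined. Expanding (\ref{Ichi}) gives
\[
\mathcal I=\chi\sum_{i\ge0}c_i\chi^{2i},\qquad c_0=1,\qquad \frac{c_{i+1}}{c_i}=\frac{4(2i+1)^2}{(4i+3)(4i+5)} .
\]
The sequence $ic_i$ increases to $1/\sqrt8$, so $5c_5/i\le c_i\le1/(\sqrt8\,i)$ for $i\ge5$. Keeping the terms with $i\le4$ and bounding the remainder by the logarithmic series gives $\mathcal I(0.94)<1.56<\pi/2$ and $\mathcal I(0.95)>1.61>\pi/2$.

\begin{thebibliography}{99}
\bibitem{MM} R.~V.~Maluf and C.~R.~Muniz, Comment on ``Greybody radiation and quasinormal modes of Kerr-like black hole in Bumblebee gravity model'', Eur. Phys. J. C \textbf{82}, 94 (2022).
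\bibitem{Ding} C.~Ding, C.~Liu, R.~Casana and A.~Cavalcante, Eur. Phys. J. C \textbf{80}, 178 (2020), arXiv:1910.02674.
\bibitem{Kanzi} S.~Kanzi and \.{I}.~Sakall{\i}, Eur. Phys. J. C \textbf{81}, 501 (2021), arXiv:2102.06303.
\bibitem{DingChen} C.~Ding and X.~Chen, Chin. Phys. C \textbf{45}, 025106 (2021).
\bibitem{PS} F.~P.~Poulis and M.~A.~C.~Soares, Eur. Phys. J. C \textbf{82}, 613 (2022), arXiv:2112.04040.
\bibitem{Ov} H.~Ovcharenko, Exact Kerr-Newman-(A)dS and other spacetimes in bumblebee gravity: employing a simple generating technique, arXiv:2601.16037.
\bibitem{GF} M.~Guo and Z.-Y.~Fan, Axial obstructions to rotating bumblebee vacuum solutions, arXiv:2607.17223.
\bibitem{ZL} J.~Zhu and H.~Li, Phys. Lett. B \textbf{876}, 140396 (2026), arXiv:2511.03231.
\bibitem{Liu} J.-Z.~Liu, S.-P.~Wu, S.-W.~Wei and Y.-X.~Liu, Sci. China Phys. Mech. Astron. \textbf{69}, 270411 (2026), arXiv:2510.16731.
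\bibitem{Kos} V.~A.~Kosteleck\'y, Phys. Rev. D \textbf{69}, 105009 (2004).
\bibitem{Casana} R.~Casana, A.~Cavalcante, F.~P.~Poulis and E.~B.~Santos, Phys. Rev. D \textbf{97}, 104001 (2018), arXiv:1711.02273.
\bibitem{Foster} B.~Z.~Foster, Phys. Rev. D \textbf{72}, 044017 (2005).
\bibitem{Aron} N.~Aronszajn, J. Math. Pures Appl. \textbf{36}, 235 (1957).
\bibitem{Pap} A.~Papapetrou, Ann. Inst. H. Poincar\'e A \textbf{4}, 83 (1966).
\bibitem{Carter} B.~Carter, Phys. Rev. Lett. \textbf{26}, 331 (1971).
\bibitem{Rob} D.~C.~Robinson, Phys. Rev. Lett. \textbf{34}, 905 (1975).
\bibitem{CC} P.~T.~Chru\'sciel and J.~L.~Costa, Ast\'erisque \textbf{321}, 195 (2008), arXiv:0806.0016.
\bibitem{PI} F.~Pretorius and W.~Israel, Class. Quantum Grav. \textbf{15}, 2289 (1998), arXiv:gr-qc/9803080.
\bibitem{AN} S.~Agmon and L.~Nirenberg, Commun. Pure Appl. Math. \textbf{20}, 207 (1967).
\end{thebibliography}

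\end{document}
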